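\documentclass[a4paper,leqno,twoside]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Brd}{{\rm Brd}}
\newcommand{\abrd}{{\rm abrd}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\chr}{{\rm char}}
\newcommand{\SB}{{\rm SB}}
\newcommand{\stat}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\stopstat}{\par\medskip}

\begin{document}
\title{On the gap between Brauer $p$-dimensions and absolute Brauer
$p$-dimensions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_0$ be a field, and for each prime $p$ let $0\le b_p\le a_p\le\infty$
be integers or $\infty$. We prove that $F_0$ has a regular extension $E$ with
$\Brd_p(E)=b_p$ and $\abrd_p(E)=a_p$ for all $p$, provided that
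$a_p\le 3b_p+1$ when $F_0$ contains a primitive $p$-th root of unity, and
$a_p\le 2b_p+1$ when $p=\chr(F_0)$. In particular, a field containing a
primitive $p$-th root of unity can satisfy $\abrd_p(E)>2\Brd_p(E)+1$. This
answers a question of Chipchakov. The result also strengthens his theorem on
fields of Brauer dimension $k$ with infinite absolute Brauer $p$-dimensions,
and extends it to $k=0$ in every characteristic.
\end{abstract}

\section{\bf Introduction}

Let $E$ be a field and $\Br(E)$ its Brauer group, written additively. We
denote by $\mathbb P$ the set of prime numbers, and by $\Br(E)_p$ the
$p$-primary part of $\Br(E)$. A class $\beta\in\Br(E)$ has a Schur index
$\ind(\beta)$ and an exponent $\exp(\beta)$, and its image over an extension
$R$ of $E$ is denoted by $\beta_R$. The following properties of the index are
standard (see \cite{P}, Ch.~13) and will be used freely:

\stat{1.1} (a) $\ind(\beta\pm\gamma)$ divides $\ind(\beta)\ind(\gamma)$.

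(b) $\ind(\beta_R)$ divides $\ind(\beta)$. The two are equal if $R/E$ is
purely transcendental, or finite of degree prime to $\ind(\beta)$.

(c) If $R$ is a directed union of extensions $R_i$ of $E$, then
$\ind(\beta_R)=\ind(\beta_{R_i})$ for some $i$.
\stopstat

The Brauer $p$-dimension $\Brd_p(E)$ is the infimum of the integers $n\ge0$
such that $\ind(\beta)\le\exp(\beta)^n$ for all $\beta\in\Br(E)_p$. It lies in
$\mathbb N_\infty=\{0,1,2,\dots,\infty\}$, and it vanishes exactly when
$\Br(E)_p=0$. The Brauer dimension $\Brd(E)$ is the supremum of these numbers
over $p\in\mathbb P$. The absolute Brauer $p$-dimension $\abrd_p(E)$ is the
supremum of $\Brd_p(E')$ over the set ${\rm Fe}(E)$ of finite extensions of
$E$ in a separable closure $E_{\rm sep}$. It is determined by classes of prime
exponent (\cite{Ch1}, Lemma~4.1; the case $\mu=0$ is obvious):

\stat{1.2} For an integer $\mu\ge0$, one has $\abrd_p(E)\le\mu$ if and only if
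$\ind(\beta)\le p^\mu$ whenever $E'\in{\rm Fe}(E)$, $\beta\in\Br(E')$ and
$p\beta=0$.
\stopstat

Problem~4.4 of the survey \cite{ABGV} asks whether finiteness of the Brauer
dimension passes to finitely-generated field extensions (FG-extensions, for
short). Chipchakov \cite{Ch1}, \cite{Ch2} showed that it does not, by
constructing fields for which $\abrd_p$ is much larger than $\Brd_p$. His
construction needs the absence of $p$-th roots of unity. This paper studies how
far apart the two invariants can be over an arbitrary ground field, whether or
not it contains these roots.

\section{\bf The main results}

The invariants $\abrd_p(E)$ control FG-extensions of $E$ through the following
result (\cite{Ch2}, Theorem~2.1).

\begin{prop}\label{prop2.1}
Let $F/E$ be an FG-extension of transcendence degree $d\ge1$, and let
$p\in\mathbb P$. Then:

{\rm (a)} $\Brd_p(F)\ge\abrd_p(E)+d-1$, if $F/E$ is purely transcendental and
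$\abrd_p(E)$ is finite;

{\rm (b)} $\Brd_p(F)=\infty$, if $\abrd_p(E)=\infty$, or if $p=\chr(E)$ and
$[E\colon E^p]=\infty$.
\end{prop}

Put $P_0=\{2\}$, and $P_q=\{p\in\mathbb P\colon p\mid q(q-1)\}$ for
$q\in\mathbb P$. The main theorem of \cite{Ch1} (Theorem~2.2 there) provides,
for each $k\ge1$ and each characteristic $q$, a field $E$ with $\Brd(E)=k$ and
$\abrd_p(E)=\infty$ for all $p\notin P_q$. Its companion, Theorem~2.3, realizes
in characteristic zero every sequence $(a_p,b_p)$ with $b_p\le a_p$ and
$a_2=b_2$ as the sequence $(\abrd_p(E),\Brd_p(E))$. The strongest later results
we know of are Theorems~2.1 and~2.2 of \cite{Ch3}. They realize a sequence with
$b_p\le a_p$ in the following cases:

\stat{2.1} (a) In characteristic zero, if $a_2\le2b_2$.

(b) In characteristic zero, if $a_p=2b_p+1<\infty$ on a set of primes which
contains $2$ and contains, along with $p$, the prime divisors of $p-1$. In this
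case $a_p\le2b_p$ is required at every other $p$ for which the prime divisors
of $p-1$ lie in that set.

(c) In characteristic $q>0$, if $a_q\le b_q+1$, if $a_p\le2b_p$ for
$p\mid q-1$, and if $a_p=0$ whenever $b_p=0$.
\stopstat

\noindent
All these examples are Henselian fields whose residue fields have cohomological
dimension $\le1$. If such a field contains a primitive $p$-th root of unity,
and its residue characteristic is not $p$, then $\abrd_p\le2\Brd_p+1$ by
\cite{Ch3}, Theorem~2.3. The following question is left open in \cite{Ch3},
Sect.~2:

\stat{2.2} Is there a field $E$ containing a primitive $p$-th root of unity
and satisfying $\abrd_p(E)>2\Brd_p(E)+1$?
\stopstat

Our main result covers all the sequences in (2.1) and answers (2.2)
affirmatively, for every $p$.

\begin{theo}\label{theo2.2}
Let $F_0$ be a field of characteristic $q\ge0$, and let
$a_p,b_p\in\mathbb N_\infty$, $p\in\mathbb P$, satisfy $b_p\le a_p$ and the
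following conditions:

{\rm (i)} $a_p\le3b_p+1$, if $p\ne q$ and $F_0$ contains a primitive $p$-th
root of unity;

{\rm (ii)} $a_q\le2b_q+1$, if $q>0$.

\noindent
Then there is a regular extension $E/F_0$ such that $\Brd_p(E)=b_p$ and
$\abrd_p(E)=a_p$, for all $p\in\mathbb P$. When $q>0$, it can be chosen with
$[E\colon E^q]=\infty$.
\end{theo}

Taking a prime field for $F_0$, we obtain a stronger form of the main theorem
of \cite{Ch1}.

\begin{coro}\label{coro2.3}
For each $q\in\mathbb P\cup\{0\}$ and each integer $k\ge0$, there is a field
$E$ of characteristic $q$ with $\Brd_p(E)=k$ for all $p\in\mathbb P$, such
that:

{\rm (a)} $\abrd_p(E)=\infty$, for $p\notin P_q$;

{\rm (b)} $\abrd_p(E)=3k+1$, for $p\in P_q\setminus\{q\}$;

{\rm (c)} $\abrd_q(E)=2k+1$ and $[E\colon E^q]=\infty$, if $q>0$.

\noindent
Every transcendental FG-extension $F/E$ has $\Brd_p(F)=\infty$, for
$p\notin P_q\setminus\{q\}$. If $F/E$ is purely transcendental of degree
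$d\ge1$, then $\Brd_p(F)\ge3k+d$ for the remaining primes.
\end{coro}

The values reached by (2.1) are at most $2k+1$ in (b) and $k+1$ in (c). The case
$k=0$ was treated in \cite{Ch3} for $q=0$, and it is excluded by (2.1)~(c) for
$q>0$. For $(q,k)=(2,0)$, we get a field with trivial Brauer group all of whose
transcendental FG-extensions have infinite Brauer $p$-dimension for every $p$.
The next corollary shows that (2.2) can be answered at all primes by a single
field.

\begin{coro}\label{coro2.4}
For each integer $k\ge1$, there is a field $E\supset\mathbb C$ with
$\Brd(E)=k$ and $\abrd_p(E)=3k+1$, for all $p\in\mathbb P$.
\end{coro}

We do not know whether conditions (i) and (ii) can be weakened. In particular,
we do not settle problem (2.3) of \cite{Ch1}, which asks for a field containing
a primitive $p$-th root of unity with $\Brd_p(E)<\abrd_p(E)=\infty$.

\medskip
The field $E$ is the union of a tower of function fields of generalized
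Severi--Brauer varieties and of their Weil transfers. This method is due to
Merkurjev \cite{M}, and Leep and Merkurjev \cite{LM} used it to make the
$u$-invariant grow under finite extensions. The tower forces the upper bounds
on $\Brd_p(E)$ and $\abrd_p(E)$. The difficulty is to keep the index of a
chosen class $\beta$, defined over an algebraic extension, from dropping. By
the index reduction formula, this index stays at least $p^{b_p+\tau}$ as long
as $\ind(\beta+B)\ge p^\tau$ for all classes $B$ of exponent $p$ over the
current field, together with a weaker bound for higher exponents. Each stage of
the tower creates new classes $B$, which we cannot describe.

We deal with them by embedding the whole tower in a Henselian field $\Omega$ of
the kind studied in \cite{Ch3}. This field has only finitely many classes of
exponent $p$, and a finite extension of it carries a class $\gamma$ of index
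$p^\tau$, where $\tau$ can be as large as $2b_p+1$. We choose $\beta$ with so
many Galois conjugates that, for each $B$ of exponent $p$, some conjugate of
$\beta+B$ is mapped to $\gamma$. This gives the bound $3b_p+1=b_p+(2b_p+1)$.

\medskip
For $\beta\in\Br(R)_p$ we put $\nu(\beta)=\log_p\ind(\beta)$. We write $[x]$ for
the integral part of a real number $x$, and $[A]$ for the Brauer class of an
algebra $A$. Over a field containing a fixed primitive $p$-th root of unity,
$(x,y)$ is the class of the symbol algebra of degree $p$. The residue field and
value group of a valued field $(K,v)$ are $\widehat K$ and $v(K)$. If $K/K_0$
is regular and $M/K_0$ is algebraic, then $KM$ denotes the field
$K\otimes_{K_0}M$. Statements of \cite{Ch1}, \cite{Ch2} and \cite{Ch3} are
numbered as in the arXiv versions.

\medskip
Section~3 contains the facts we need on index reduction and on power series
fields. Theorem~\ref{theo2.2} and its corollaries are proved in Section~4.

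\section{\bf Preliminaries on index reduction and preparation for the proof of
Theorem \ref{theo2.2}}

Let $K$ be a field, $Z$ an \'etale $K$-algebra, $A$ an Azumaya $Z$-algebra of
constant degree $n$, and $1\le r\le n$. Let $\SB(A,r)$ be the generalized
Severi--Brauer variety of right ideals of $A$ of reduced dimension $r$, and let
$X=X(A,r)$ be its Weil transfer from $Z$ to $K$. The formation of $X$ commutes
with extensions of $K$. Over $K_{\rm sep}$, the variety $X$ becomes a product
of Grassmannians, so $K(X)/K$ is a regular extension. The definition of the
Weil transfer and \cite{Bl}, Proposition~3, give:

\stat{3.1} For a field extension $R/K$, one has $X(R)\ne\emptyset$ if and only
if the index of each simple component of $A\otimes_KR$ divides $r$.
\stopstat

\begin{lemm}\label{lemm3.1}
Let $R/K$ be a field extension.

{\rm (a)} If $X(R)\neq\emptyset$, then $R(X)$ embeds over $R$ in a field of
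rational functions $R(T_1,\dots,T_s)$.

{\rm (b)} If $n$ is prime to $p$, then $\ind(\beta_{R(X)})=\ind(\beta)$ for all
$\beta\in\Br(R)_p$.
\end{lemm}

\begin{proof}
The algebraic $R$-group of units of $A\otimes_KR$ is open in an affine space,
and it acts transitively on the geometric points of $X_R$. The orbit map of an
$R$-point is therefore dominant, which proves (a).

For (b), let $R_p$ be the fixed field of a Sylow pro-$p$-subgroup of the
absolute Galois group of $R$. The components of $A\otimes_KR_p$ have degree
prime to $p$, and they have splitting fields of $p$-power degree over their
centres. Hence they are split. By (3.1), $X$ has a point over a finite
extension $R'/R$ of degree prime to $p$. By (a) and (1.1)~(b),
$\ind(\beta)=\ind(\beta_{R'})=\ind(\beta_{R'(X)})$, and this number divides
$\ind(\beta_{R(X)})$.
\end{proof}

When $Z=K$, the index over $R(X)$ is given by the index reduction formula for
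generalized Severi--Brauer varieties (see \cite{MPW}, and for earlier versions
\cite{SV} and \cite{Bl}). For every $\beta\in\Br(R)$,
\[
\ind(\beta_{R(X)})=\gcd_{1\le i\le n}\ \frac{r}{\gcd(i,r)}\,
\ind(\beta+i[A]_R).\tag{3.2}
\]

\begin{lemm}\label{lemm3.2}
Let $Z=K$, let $n$ be a power of $p$, and suppose that $p^e[A]=0$ and
$r=p^{be}$, for integers $e\ge1$ and $b\ge0$. Let $R/K$ be a field extension,
$\beta\in\Br(R)_p$, and $N\le\nu(\beta)$. Assume that
\[
bh+\nu(\beta+B_R)\ge N
\]
for each nonzero $B\in\Br(K)_p$, where $p^h=\exp(B)$. Then
$\nu(\beta_{R(X)})\ge N$.
\end{lemm}

\begin{proof}
All terms in (3.2) are powers of $p$. Those with $i[A]=0$ are multiples of
$\ind(\beta)$. Suppose that $B=i[A]$ has exponent $p^h>1$. Then the $p$-part of
$i$ divides $p^{e-h}$. If $b\ge1$, we have $be-(e-h)=bh+(b-1)(e-h)\ge bh$, so
$p^{bh}$ divides $r/\gcd(i,r)$. The same is trivially true if $b=0$. Thus every
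term is divisible by $p^N$.
\end{proof}

For a general $Z$ we need only a lower bound. It belongs to the $K$-theoretic
approach to index reduction of \cite{SV} and \cite{MPW}. We give a direct
proof, based on the Koszul resolution familiar from \cite{Kap}.

\begin{lemm}\label{lemm3.3}
Suppose that $p[A]=0$ in $\Br(Z)$ and that $r$ is a power of $p$. Then
$\gcd(\ind(\beta),r)$ divides $\ind(\beta_{R(X)})$, for every field extension
$R/K$ and every $\beta\in\Br(R)$.
\end{lemm}

\begin{proof}
We may assume that $R=K$. Let $D$ be the division algebra in the class $\beta$,
and put $d=\ind(\beta)$ and $m=\ind(\beta_{K(X)})$. A simple
$D\otimes_KK(X)$-module has dimension $dm$ over $K(X)$. Any nonzero element of
it generates a coherent sheaf $\mathcal F$ of $D\otimes_K\mathcal O_X$-modules
of generic rank $dm$. Let a bar denote extension of scalars to $K_{\rm sep}$.
As $\overline D$ is a matrix algebra, we have
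$\overline{\mathcal F}\cong\mathcal F_0^{\oplus d}$ for a coherent sheaf
$\mathcal F_0$ of generic rank $m$. If $\mathcal N$ is a vector bundle on $X$,
then the cohomology groups of $\mathcal F\otimes\mathcal N$ are $D$-modules,
so their dimensions are divisible by $d^2$. Hence:

\stat{3.3} $d$ divides $\chi(\overline X,\mathcal F_0\otimes\overline{\mathcal
N})$, for every vector bundle $\mathcal N$ on $X$.
\stopstat

Write $\overline X=\prod_{i\in I}{\rm Gr}(r,n)$, where $I$ is the set of
$K$-homomorphisms $Z\to K_{\rm sep}$. Let $\mathcal Q$ be the universal
quotient bundle on ${\rm Gr}(r,n)$, and put
$\mathcal B^j=\Lambda^j((\mathcal Q^\vee)^{\oplus r})$. For
$\mathbf j=(j_i)_{i\in I}$, put $|\mathbf j|=\sum j_i$ and
$\mathcal B^{\mathbf j}=\boxtimes_{i\in I}\mathcal B^{j_i}$.

A rational point of ${\rm Gr}(r,n)$ is the zero scheme of a regular section of
$\mathcal Q^{\oplus r}$, given by a basis of the corresponding subspace. Choose
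a rational point of $\overline X$ near which $\mathcal F_0$ is locally free.
Tensoring its Koszul resolution with $\mathcal F_0$, we get
\[
m=\sum_{\mathbf j}(-1)^{|\mathbf j|}\,
\chi(\overline X,\mathcal F_0\otimes\mathcal B^{\mathbf j}).\tag{3.4}
\]

The bundle $\mathcal B^j$ is the direct sum of the bundles
$\Lambda^{e_1}\mathcal Q^\vee\otimes\dots\otimes\Lambda^{e_r}\mathcal Q^\vee$
with $e_1+\dots+e_r=j$. The group $\mathbb Z/r\mathbb Z$ permutes the tuples
$(e_1,\dots,e_r)$ cyclically, and it acts freely when $p\nmid j$. In that case
$\mathcal B^j$ is a direct sum of $r$ copies of one bundle. Therefore a term of
(3.4) is divisible by $r$ unless $p$ divides every $j_i$.

Now let $p\mid j$. The bundle $\mathcal B^j$ is ${\rm GL}_n$-equivariant, with
scalars acting by weight $-j$, so it is equivariant under
$H={\rm GL}_n/\mu_p$. The connecting map of the exact sequence
$1\to\mathbb G_m\to H\to{\rm PGL}_n\to1$ sends the torsor of $A$ to $p[A]=0$.
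Hence this torsor lifts to an $H$-torsor over $Z$. Twisting
$\bigoplus_{p\mid j}\mathcal B^j$ by the lift gives a vector bundle on
$\SB(A,r)$, graded by the parity of $j$.

The external tensor product of the conjugates of this bundle descends to $X$,
and the descent datum preserves the total parity. We thus obtain vector bundles
$\mathcal N^+$ and $\mathcal N^-$ on $X$. Over $K_{\rm sep}$ they are the sums
of the $\mathcal B^{\mathbf j}$ with all $j_i$ divisible by $p$, and with
$|\mathbf j|$ even and odd, respectively. By (3.3), the corresponding terms of
(3.4) add up to a multiple of $d$. So $m\in r\mathbb Z+d\mathbb Z$, as
required.
\end{proof}

We shall use two known results on a Henselian field $(K,v)$. The first is a
case of \cite{JW}, Example~4.3 (see also \cite{Ch1}, (3.6)~(a)), and the second
is a case of \cite{Ch3}, Theorem~2.3.

\stat{3.5} Let $U_1,\dots,U_n$ be inertial cyclic extensions of $K$ of degree
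$p$, whose compositum has degree $p^n$, and let $\sigma_i$ generate the Galois
group of $U_i/K$. If the values of $\pi_1,\dots,\pi_n\in K^*$ are linearly
independent in $v(K)/pv(K)$, then the tensor product of the cyclic algebras
$(U_i/K,\sigma_i,\pi_i)$ has index $p^n$.

\stat{3.6} Suppose that $p\ne\chr(\widehat K)$ and $\Br(\widehat K)_p=0$. Let
$\tau$ be the $\mathbb F_p$-dimension of $v(K)/pv(K)$, and let $m$ be the
minimum of $\tau$ and the $\mathbb F_p$-dimension of
$H^1(\widehat K,\mathbb Z/p\mathbb Z)$. If $\widehat K$ contains a primitive
$p$-th root of unity and $\tau<\infty$, then $\Brd_p(K)=[(\tau+m)/2]$. If
$\widehat K$ contains no such root and $m<\infty$, then $\Brd_p(K)=m$.
\stopstat

\noindent
Applied to an iterated Laurent series field, (3.5) has this consequence:

\stat{3.7} If $U_1,\dots,U_n$ are cyclic extensions of degree $p$ of any field
$\Lambda$, with compositum of degree $p^n$, and $z_1,\dots,z_n$ are
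indeterminates, then the tensor product of the cyclic algebras defined by the
pairs $U_i,z_i$ has index $p^n$ over $\Lambda(z_1,\dots,z_n)$.
\stopstat

Every field has a regular extension that is Hilbertian and pseudo algebraically
closed (\cite{FJ}, Proposition~13.4.6). For the rest of this section, let
$\Phi$ be a field with these two properties. All algebraic extensions of $\Phi$
have trivial Brauer group, and all symmetric groups and all finite abelian
groups are Galois groups over $\Phi$ (\cite{FJ}, Chs.~11 and~16).

Fix a prime $p\ne\chr(\Phi)$ and a primitive $p$-th root of unity
$\varepsilon\in\Phi_{\rm sep}$. Let $\kappa_p$ be the perfect closure of the
maximal Galois pro-$p$-extension of $\Phi$. Then $\kappa_p$ has no cyclic
extension of degree $p$, and it contains $\varepsilon$ only if $\Phi$ does.

\begin{lemm}\label{lemm3.4}
For each integer $n\ge0$, there are a field $\Phi_{p,n}\in{\rm Fe}(\Phi)$
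containing $\varepsilon$, and elements $u_1,\dots,u_n\in\Phi_{p,n}^*$ which are
linearly independent modulo $p$-th powers in $\kappa_p\Phi_{p,n}$.
\end{lemm}

\begin{proof}
Take $m\ge\max\{5,2pn\}$ and a Galois extension $\Psi/\Phi$ with group $S_m$.
The alternating group $A_m$ has a subgroup $H\cong(\mathbb Z/p\mathbb Z)^n$,
generated by $n$ products of two disjoint $p$-cycles with pairwise disjoint
supports. The extension $\Psi\cap\kappa_p(\varepsilon)$ of $\Phi$ is Galois
with solvable group, so it is fixed by $A_m$. Hence
$\Psi\kappa_p(\varepsilon)$ has Galois group $H$ over
$\Psi^H\kappa_p(\varepsilon)$. Put $\Phi_{p,n}=\Psi^H(\varepsilon)$, and take
for the $u_i$ Kummer generators of $\Psi(\varepsilon)/\Phi_{p,n}$.
\end{proof}

Let $\tau\in\mathbb N_\infty$, and let $\mathbb Z_{(p)}$ be the localization of
$\mathbb Z$ at $p$. Consider a group
$\Gamma=\mathbb Z_{(p)}^{(\tau)}\oplus V$, where the first summand is a free
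$\mathbb Z_{(p)}$-module of rank $\tau$ and $V$ is a $\mathbb Q$-vector space.
Give $\Gamma$ any total group ordering, and let $\Omega=\kappa_p((\Gamma))$ be
the field of generalized power series. It is Henselian, with residue field
$\kappa_p$ and value group $\Gamma$. Denote by $t_1,t_2,\dots$ the monomials
attached to the basis of $\mathbb Z_{(p)}^{(\tau)}$. When $\tau<\infty$, put
\[
T=\{t_1^{e_1}\cdots t_\tau^{e_\tau}\colon\ 0\le e_i<p\}.
\]

\begin{lemm}\label{lemm3.5}
The field $\Omega$ has the following properties:

{\rm (a)} Each $\Omega'\in{\rm Fe}(\Omega)$ satisfies $\Brd_p(\Omega')\le\tau$,
and $\Br(\Omega')_{\ell}=0$ for all primes $\ell\ne p$.

{\rm (b)} If $\varepsilon\notin\Phi$, then $\Br(\Omega)_p=0$.

{\rm (c)} If $\varepsilon\in\Phi$ and $\tau<\infty$, then
$\Brd_p(\Omega)=[\tau/2]$, and each $B\in\Br(\Omega)$ with $pB=0$ equals
$\sum_{i=1}^\tau(\eta_i,t_i)$ for some $\eta_i\in T$.

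{\rm (d)} If $u_1,\dots,u_n$ are as in Lemma~\ref{lemm3.4} and
$s\le\min\{n,\tau\}$, then $\sum_{i=1}^s(u_i,t_i)$ has index $p^s$ over
$\Omega\Phi_{p,n}$.
\end{lemm}

\begin{proof}
The residue field of $\Omega'$ has trivial Brauer group. Its value group
$\Gamma'$ contains $\Gamma$ with finite index, so $\Gamma'/p\Gamma'$ has
dimension $\tau$, and $\Gamma'=\ell\Gamma'$ for $\ell\ne p$. Thus (a) follows
from (3.6), except when $\ell=\chr(\Phi)$. In that case $\Omega$ is perfect, so
$\Omega'$ is perfect and $\Br(\Omega')_\ell=0$.

Since $H^1(\kappa_p,\mathbb Z/p\mathbb Z)=0$, statement (3.6) also gives (b)
and the first part of (c). If $\varepsilon\in\Phi$, then
$\kappa_p^*=\kappa_p^{*p}$, so $T$ is a system of representatives of
$\Omega^*/\Omega^{*p}$. The second part of (c) now follows from the
Merkurjev--Suslin theorem \cite{MS} and the bilinearity of symbols.

Finally, $\Omega\Phi_{p,n}$ has residue field $\kappa_p\Phi_{p,n}$ and value
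group $\Gamma$, so (d) follows from (3.5).
\end{proof}

\section{\bf Proofs of Theorem \ref{theo2.2} and its corollaries}

Let $F_0$ and the sequence $a_p,b_p$ be as in Theorem~\ref{theo2.2}. Fix a
regular extension $\Phi/F_0$ which is Hilbertian and pseudo algebraically
closed, and let $\lambda$ be its (infinite) cardinality. The fields $\Phi$ and
$F_0$ contain the same roots of unity. We divide the primes $p$ with
$b_p<\infty$ into three types:

\medskip
Type I: $p\ne q$ and $F_0$ has no primitive $p$-th root of unity. We put
$\tau_p=a_p$.

Type II: $p\ne q$ and $F_0$ has a primitive $p$-th root of unity. We put
$\tau_p=a_p-b_p$.

Type III: $p=q$.

\medskip\noindent
For types II and III, $a_p$ is finite. Conditions (i) and (ii) say precisely
that
\[
[\tau_p/2]\le b_p\quad\text{for type II},\qquad
[a_p/2]\le b_p\quad\text{for type III}.\tag{4.1}
\]
For $p$ of type I or II, let $\Omega_p$ be the field of Lemma~\ref{lemm3.5}
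with $\tau=\tau_p$ and $\dim_{\mathbb Q}V>\lambda$.

We first define the bottom of the tower. For $p$ of type II, let $J_p$ be the
finite set $T^{2a_p}$, where $T\subset\Omega_p$ is as in Section~3. We write
its elements as $j=(\eta_1,\dots,\eta_{a_p},\zeta_1,\dots,\zeta_{a_p})$. For
$p$ of type III, let $J_p=\{1,2,3\}$. Let $M$ be the field of rational
functions over $\Phi$ in the countably many variables
\[
w_1,w_2,\dots\qquad\text{and}\qquad y^{(p)}_{j,i},\ z^{(p)}_{j,i}\quad
(p\text{ of type II or III},\ j\in J_p,\ 1\le i\le a_p).
\]
We omit the superscript $(p)$ when $p$ is fixed. The product $\Pi$ of the
symmetric groups of the sets $J_p$ acts on $M$ by permuting the indices $j$ and
fixing the $w_i$. All orbits are finite, so $M$ is a Galois extension of
$K_0=M^\Pi$. The extension $K_0/F_0$ is regular, because $M/F_0$ is.

For $p$ of type I or II, we choose a $\Phi$-embedding
$\iota_p\colon M\to\Omega_p$ with the following congruences modulo
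$\Omega_p^{*p}$:

\stat{4.2} (a) For type I, $\iota_p(w_i)\equiv t_i$ for $i\le\tau_p$.

(b) For type II, $\iota_p(y_{j,i})\equiv\eta_i$ and
$\iota_p(z_{j,i})\equiv\zeta_i$, for all $i$ and all
$j=(\eta_1,\dots,\eta_{a_p},\zeta_1,\dots,\zeta_{a_p})\in J_p$.
\stopstat

\noindent
To obtain it, assign linearly independent vectors of $V$ to the variables. Send
each variable to the monomial of its vector, multiplied by the element
prescribed in (4.2), if there is one. The monomials coming from $V$ are $p$-th
powers. The images have $\mathbb Q$-linearly independent values, so they are
algebraically independent over $\Phi$.

Next we define the classes whose indices must be preserved. For each
$p\in\mathbb P$ and each integer $n$ with $0\le n\le b_p$, choose cyclic
extensions $U_1,\dots,U_n$ of $\Phi$ of degree $p$, with compositum of degree
$p^n$. Let $\delta_{p,n}\in\Br(K_0)$ be the sum of the classes of the cyclic
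algebras defined by the pairs $U_i,w_i$.

For $p$ of type II, take $\Phi_{p,a_p}$ and $u_1,\dots,u_{a_p}$ from
Lemma~\ref{lemm3.4}. Put $M_p=M\otimes_\Phi\Phi_{p,a_p}$, with $\Pi$ acting on
the first factor, and
\[
c_j=\sum_{i=1}^{a_p}(u_iy_{j,i},\,z_{j,i})\in\Br(M_p),\qquad j\in J_p.
\]
Let $\beta_p$ be any one of the classes $c_j$.

For $p$ of type III, put $M_p=M$. Write $[y,z)$ for the class of the cyclic
algebra defined by the equation $x^p-x=y$ and the element $z$, and put
\[
c_j=\sum_{i=1}^{a_p}[y_{j,i},\,z_{j,i})\in\Br(M_p),\quad j\in J_p,
\qquad\beta_p=c_1-c_2.
\]
In both cases $M_p/K_0$ is separable algebraic, and $\Pi$ permutes the classes
$c_j$ as it permutes their indices.

We call a regular extension $K/K_0$ of cardinality $\lambda$ \emph{admissible}
if it is equipped with embeddings $K\to\Omega_p$, for all $p$ of type I or II,
which agree with $\iota_p$ on $K_0$, and if the following conditions hold:

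\stat{4.3} (a) $\nu((\delta_{p,n})_K)\ge n$, for all $p$ and all integers
$n\le b_p$.

(b) $\nu((\beta_p)_{KM_p})\ge a_p$, for all $p$ of type II or III.
\stopstat

\noindent
The field $K_0$ is admissible. Indeed, (3.7) and (1.1)~(b) show that
$\delta_{p,n}$ has index $p^n$ over $M$, and that $\beta_p$ has index $p^{a_p}$
or $p^{2a_p}$ over $M_p$, according as $p$ is of type II or III.

The next lemma is the central step of the proof.

\begin{lemm}\label{lemm4.1}
Let $K$ be admissible, let $p$ be of type II or III, and let $B\in\Br(K)$ have
exponent $p^h>1$. Then, over the field $KM_p$,
\[
b_ph+\nu(\beta_p+B)\ge a_p.
\]
\end{lemm}

\begin{proof}
Put $\rho=\nu(\beta_p+B)$. The group $\Pi$ acts on $KM_p$ by $K$-automorphisms,
so it fixes the image of $B$. Hence $\nu(\sigma\beta_p+B)=\rho$ for all
$\sigma\in\Pi$.

Suppose that $p$ is of type III. The classes $c_1-c_2$, $c_1-c_3$ and $c_3-c_2$
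are conjugate under $\Pi$, and
\[
c_3-c_2=(c_1-c_2+B)-(c_1-c_3+B).
\]
By (4.3)~(b) and (1.1)~(a), $a_p\le2\rho$. So $\rho\ge a_p-[a_p/2]\ge a_p-b_p$,
by (4.1).

Suppose that $p$ is of type II, and put $\tau=\tau_p$ and
$\Omega'=\Omega_p\Phi_{p,a_p}$. The embedding $\iota_p$ extends to an embedding
$M_p\to\Omega'$ which is the identity on $\Phi_{p,a_p}$. It agrees on $K_0$
with the given embedding of $K$, so the two define an embedding
$KM_p\to\Omega'$. By (4.2)~(b), the image of $c_j$ in $\Br(\Omega')$ is
$\sum_i(u_i\eta_i,\zeta_i)$. Since $\nu(c_j+B)=\rho$ for every $j\in J_p$, we
obtain
\[
\rho\ge\nu\Big(\sum_{i=1}^{a_p}(u_i\eta_i,\zeta_i)+B_{\Omega'}\Big)
\qquad\text{for all }\eta_i,\zeta_i\in T.\tag{4.4}
\]
Put $\gamma=\sum_{i=1}^\tau(u_i,t_i)\in\Br(\Omega')$. By
Lemma~\ref{lemm3.5}~(d), $\nu(\gamma)=\tau$. Taking $\zeta_i=t_i$ for
$i\le\tau$ and $\zeta_i=1$ for $i>\tau$ in (4.4), we get
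\[
\rho\ge\nu\Big(\gamma+\sum_{i=1}^{\tau}(\eta_i,t_i)+B_{\Omega'}\Big)
\qquad\text{for all }\eta_i\in T.\tag{4.5}
\]

If $h=1$, Lemma~\ref{lemm3.5}~(c) provides $\eta_i\in T$ with
$\sum_{i=1}^\tau(\eta_i,t_i)=-B_{\Omega_p}$. Then (4.5) gives
$\rho\ge\nu(\gamma)=a_p-b_p$, as required.

Let $h\ge2$. Taking all $\eta_i=1$ in (4.5) gives
$\rho\ge\nu(\gamma+B_{\Omega'})$. Taking all $\zeta_i=1$ in (4.4) gives
$\rho\ge\nu(B_{\Omega'})$. Therefore $2\rho\ge\nu(\gamma)=\tau$, and (4.1)
yields $\rho\ge\tau-[\tau/2]\ge\tau-b_p=a_p-2b_p$. Thus $b_ph+\rho\ge a_p$ in
this case too.
\end{proof}

By a \emph{reducing variety at $p$} over a field $K$, we mean a variety
$X(A,r)$, where the degree of $A$ is a power of $p$ not less than $r$, and one
of the following holds:

\stat{4.6} (a) $b_p<\infty$, $A$ is a central simple $K$-algebra with
$p^e[A]=0$ for some $e\ge1$, and $r=p^{b_pe}$.

(b) $a_p<\infty$, $A$ is a central simple algebra with $p[A]=0$ over a field
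$Z\in{\rm Fe}(K)$, and $r=p^{a_p}$.
\stopstat

\noindent
A reducing variety remains one after a regular extension of $K$.

\begin{lemm}\label{lemm4.2}
Let $K$ be admissible, and let $X$ be a reducing variety over $K$ at a prime
$\ell$. Then $K(X)$ is admissible, with embeddings which extend those of $K$.
\end{lemm}

\begin{proof}
The field $K(X)$ is regular over $K_0$ and has cardinality $\lambda$. Let $p$
be of type I or II, and identify $K$ with its image in $\Omega_p$. We claim
that $X(\Omega_p)\ne\emptyset$, and we check this by means of (3.1).

If $\ell\ne p$, then the components of $A\otimes_K\Omega_p$ are split, by
Lemma~\ref{lemm3.5}~(a). Let $\ell=p$. In case (4.6)~(a), the index of
$A\otimes_K\Omega_p$ divides $p^{b_pe}$, because $\Brd_p(\Omega_p)\le b_p$ by
Lemma~\ref{lemm3.5}~(b), (c) and (4.1). In case (4.6)~(b), the indices of the
components divide $p^{a_p}$, by Lemma~\ref{lemm3.5}~(a) and the inequality
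$\tau_p\le a_p$. This proves the claim.

Thus $X$ has a point over a subfield $K'\subset\Omega_p$ finitely generated
over $K$. By Lemma~\ref{lemm3.1}~(a), $K(X)$ embeds over $K$ in a field of
rational functions $K'(T_1,\dots,T_s)$. The latter embeds in $\Omega_p$ over
$K'$, since $K'$ has cardinality $\lambda$, whereas $\Omega_p$ contains more
than $\lambda$ algebraically independent monomials. This gives the required
embedding of $K(X)$.

It remains to verify (4.3) for $K(X)$. Note that $K(X)M_p$ is the function
field of $X$ over $KM_p$. For $p\ne\ell$, the conditions are preserved by
Lemma~\ref{lemm3.1}~(b). Let $p=\ell$. In case (4.6)~(b), they are preserved by
Lemma~\ref{lemm3.3}, since all the lower bounds in (4.3) are at most $a_p$. In
case (4.6)~(a), we apply Lemma~\ref{lemm3.2}. Its hypothesis holds for
$\delta_{p,n}$, with $R=K$ and $N=n$, because $n\le b_p$. It holds for
$\beta_p$, with $R=KM_p$ and $N=a_p$, by Lemma~\ref{lemm4.1}.
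\end{proof}

\medskip
{\it Proof of Theorem \ref{theo2.2}.} By (1.1)~(c), the union of a chain of at
most $\lambda$ admissible fields with compatible embeddings is admissible. Over
an admissible field $K$ there are at most $\lambda$ reducing varieties, up to
isomorphism. Well-order them and adjoin their function fields one at a time,
taking unions at limit ordinals. By Lemma~\ref{lemm4.2}, this produces an
admissible extension $K^+$ of $K$, with compatible embeddings, over which every
reducing $K$-variety has a point. Put $K_{n+1}=K_n^+$ for $n\ge0$, and
$E=\bigcup_nK_n$. Then $E$ is admissible. In particular, it is regular over
$F_0$.

We prove the upper bounds. Let $b_p<\infty$, and let $\beta\in\Br(E)$ have
exponent $p^e>1$. For some $n$, the class $\beta$ comes from a central simple
$K_n$-algebra $A$ of $p$-power degree with $p^e[A]=0$. Passing to a matrix ring
over $A$, we may assume that its degree is at least $p^{b_pe}$. The variety
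$X(A,p^{b_pe})$ has a point over $E$, so $\ind(\beta)$ divides $p^{b_pe}$, by
(3.1). Hence $\Brd_p(E)\le b_p$.

Similarly, let $a_p<\infty$, $E'\in{\rm Fe}(E)$, $\beta\in\Br(E')$ and
$p\beta=0$. For some $n$ and some $Z\in{\rm Fe}(K_n)$, we have
$E'=Z\otimes_{K_n}E$, and $\beta$ comes from a $Z$-algebra $A$ as in (4.6)~(b).
The variety $X(A,p^{a_p})$ has a point over $E$, so $\ind(\beta)$ divides
$p^{a_p}$. By (1.2), $\abrd_p(E)\le a_p$.

We turn to the lower bounds. The classes $\delta_{p,n}$ are annihilated by $p$,
so (4.3)~(a) gives $\Brd_p(E)\ge b_p$. If $b_p=\infty$, this also gives
$\abrd_p(E)=\infty=a_p$.

Let $p$ be of type I, and let $n\le a_p$ be an integer. With the notation of
Lemma~\ref{lemm3.4}, consider the class $\sum_{i=1}^n(u_i,w_i)$ over the field
$E\otimes_\Phi\Phi_{p,n}$, which is finite and separable over $E$. This field
embeds in $\Omega_p\Phi_{p,n}$. By (4.2)~(a) and Lemma~\ref{lemm3.5}~(d), the
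image of the class has index $p^n$. Hence $\abrd_p(E)\ge n$, and so
$\abrd_p(E)\ge a_p$.

Let $p$ be of type II or III. The class $\beta_p$ is a finite sum of classes of
cyclic algebras of degree $p$, so its image over $EM_p$ comes from a class
annihilated by $p$ over a finite extension of $E$ in $EM_p$. By (4.3)~(b), that
class has index at least $p^{a_p}$. Hence $\abrd_p(E)\ge a_p$.

Finally, let $q>0$. The elements $w_i$ are $q$-independent in $M$, and hence in
$K_0$. They remain so in the separable extension $E$ of $K_0$. Therefore
$[E\colon E^q]=\infty$, and Theorem~\ref{theo2.2} is proved.\hfill$\square$

\medskip
{\it Proof of Corollaries \ref{coro2.3} and \ref{coro2.4}.} The prime field of
characteristic $q$ contains a primitive $p$-th root of unity exactly when
$p\in P_q\setminus\{q\}$. Apply Theorem~\ref{theo2.2} to this field, with
$b_p=k$ for all $p$ and with the values $a_p$ listed in
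Corollary~\ref{coro2.3}. The assertions on FG-extensions then follow from
Proposition~\ref{prop2.1}. For Corollary~\ref{coro2.4}, take $F_0=\mathbb C$
and $(a_p,b_p)=(3k+1,k)$ for all $p$.\hfill$\square$

\begin{thebibliography}{aa}

\bibitem{ABGV} A. Auel, E. Brussel, S. Garibaldi, U. Vishne, \emph{Open
problems on central simple algebras}, Transform. Groups {\bf 16} (2011),
219--264.

\bibitem{Bl} A. Blanchet, \emph{Function fields of generalized Brauer--Severi
varieties}, Comm. Algebra {\bf 19} (1991), 97--118.

\bibitem{Ch1} I.D. Chipchakov, \emph{On the behaviour of Brauer $p$-dimensions
under finitely-generated field extensions}, J. Algebra {\bf 428} (2015),
190--204; arXiv:1207.0965.

\bibitem{Ch2} I.D. Chipchakov, \emph{On Brauer $p$-dimensions and
index-exponent relations over finitely-generated field extensions},
Manuscripta Math. {\bf 148} (2015), 485--500; arXiv:1501.05977.

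\bibitem{Ch3} I.D. Chipchakov, \emph{On Brauer $p$-dimensions and absolute
Brauer $p$-dimensions of Henselian fields}, J. Pure Appl. Algebra {\bf 223}
(2019), 10--29; arXiv:1207.7120.

\bibitem{FJ} M.D. Fried, M. Jarden, \emph{Field Arithmetic}, 3rd ed.,
Springer, Berlin, 2008.

\bibitem{JW} B. Jacob, A. Wadsworth, \emph{Division algebras over Henselian
fields}, J. Algebra {\bf 128} (1990), 126--179.

\bibitem{Kap} M.M. Kapranov, \emph{On the derived categories of coherent
sheaves on some homogeneous spaces}, Invent. Math. {\bf 92} (1988), 479--508.

\bibitem{LM} D.B. Leep, A.S. Merkurjev, \emph{Growth of the $u$-invariant
under algebraic extensions}, Adv. Math. (1994).

\bibitem{M} A.S. Merkurjev, \emph{Simple algebras and quadratic forms}, Izv.
Akad. Nauk SSSR Ser. Mat. {\bf 55} (1991), 218--224.

\bibitem{MPW} A.S. Merkurjev, I.A. Panin, A.R. Wadsworth, \emph{Index
reduction formulas for twisted flag varieties, I}, $K$-Theory {\bf 10} (1996),
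517--596.

\bibitem{MS} A.S. Merkurjev, A.A. Suslin, \emph{$K$-cohomology of
Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk
SSSR Ser. Mat. {\bf 46} (1982), 1011--1046.

\bibitem{P} R. Pierce, \emph{Associative Algebras}, Graduate Texts in Math.,
vol.~88, Springer, New York, 1982.

\bibitem{SV} A. Schofield, M. Van den Bergh, \emph{The index of a Brauer class
on a Brauer--Severi variety}, Trans. Amer. Math. Soc. {\bf 333} (1992),
729--739.

\end{thebibliography}
\end{document}
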